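# A counting proof of the three regimes of network densification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Kountouris showed that the SINR, coverage probability and average rate of a Poisson cellular network grow, saturate or vanish under densification, according to the tail of the received power. Their proof quotes three separate limit theorems on the ratio of a maximum to a sum. We give a short self-contained proof. One counting lemma reduces all three regimes to a computation for a single link. The same count supplies a bound needed for the rate, which the original proof omits. We also give a short proof of their tail classification. The printed hypothesis of the third regime is too broad, and we replace it by a necessary and sufficient one.

## 1. The theorem and earlier proofs

### Setting

In the model of [1], stations form a Poisson process of intensity $\lambda$ in a ball of $\mathbb R^d$ centred at the user. Their number $N$ is Poisson with mean $n$, a fixed multiple of $\lambda$. The received powers $X_1,X_2,\dots$ are independent copies of a variable $X$, independent of $N$. Until Section 3 we assume only that $0\le X<\infty$ and $\mathbb P(X>0)>0$. Atoms are allowed.

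With noise power $W>0$, put
$$
S=W+\sum_{i\le N}X_i,\qquad \mathrm{SINR}=\max_{i\le N}\frac{X_i}{S-X_i}\qquad(\max\emptyset=0).
$$
The coverage probability at threshold $y>0$ is $\mathcal P_y=\mathbb P(\mathrm{SINR}\ge y)$, and the rate is $\mathcal C=\mathbb E\log(1+\mathrm{SINR})$. For almost sure statements we densify by adding stations: the sequence $(X_i)$ is fixed and $N=N(n)$ is a unit-rate Poisson process.

Write $f\in\mathcal R_{-\alpha}$, for $0\le\alpha\le\infty$, if $f>0$ and $f(tx)/f(x)\to t^{-\alpha}$ as $x\to\infty$ for every $t>1$. The same limit then holds for $0<t<1$. A variable with such a tail $f$ has finite $s$-th moment for $0<s<\alpha$ and infinite $s$-th moment for $s>\alpha$. This is the ratio test applied to $\sum_j2^{js}f(2^j)$.

Finally, set
$$
\bar F(x)=\mathbb P(X>x),\qquad w(t)=\frac t{1+t},\qquad H(x)=\mathbb E\,w(X/x),\qquad \rho(x)=\frac{\bar F(x)}{H(x)}.
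$$

**Theorem A** ([1, Theorems 2 and 3]). *Let $\lambda\to\infty$ and fix $y>0$.*

1. **Growth.** *If $\bar F\in\mathcal R_0$, then $\mathrm{SINR}\to\infty$ in probability, $\mathcal P_y\to1$ and $\mathcal C\to\infty$.*

2. **Saturation.** *If $\bar F\in\mathcal R_{-\alpha}$ with $0<\alpha<1$, then $\mathrm{SINR}$ converges in distribution to a non-degenerate variable $D$ whose law depends only on $\alpha$. Moreover,*
$$\mathcal P_y\to\mathbb P(D\ge y)>0,\qquad \mathcal C\to\mathbb E\log(1+D)\in(0,\infty).$$
*In particular, $\mathcal P_y(u\lambda)/\mathcal P_y(\lambda)\to1$ and $\mathcal C(u\lambda)/\mathcal C(\lambda)\to1$ for every $u>0$.*

3. **Deficit.** *Suppose $\rho(x)\to0$ as $x\to\infty$, which holds if $\mathbb EX<\infty$ or $\bar F\in\mathcal R_{-1}$. Then $\mathcal P_y\to0$ and $\mathcal C\to0$. If $\mathbb EX<\infty$, then $\mathrm{SINR}\to0$ almost surely. At every finite $\lambda>0$, the rate exceeds its limit. So does $\mathcal P_y$, unless $\mathbb P(X\ge yW)=0$, in which case $\mathcal P_y\equiv0$.*

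**Relation to the printed statement.** In [1], part 3 is stated for tails lying in no $\mathcal R_{-\alpha}$ with $\alpha\in[0,1]$. Read literally, that statement is false, as Section 4 shows. The proof in [1] treats tails in $\mathcal R_{-\alpha}$ with $\alpha>1$ and tails dominated by one in $\mathcal R_{-\infty}$. All of these have finite mean, so Theorem A covers them, with almost sure convergence. Section 4 also shows that the condition $\rho\to0$ cannot be weakened. The trivial exception $\mathcal P_y\equiv0$ is not mentioned in [1].

### Earlier proofs

The limit theory of the ratio of maximum to sum is classical. Darling [2] proved the first two regimes for i.i.d. samples. Breiman [3] proved converses and characterised the third regime in probability, by a condition equivalent to $\rho\to0$. O'Brien [4] showed that the ratio tends to zero almost surely exactly when the mean is finite.

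The proof in [1] quotes Maller and Resnick [5] for growth, Bingham and Teugels [6] for saturation, and [4] for deficit. It then passes to the limit in $\mathbb E\log(1+\mathrm{SINR})$ without a bound that justifies doing so.

The simplest direct method I know is that of LePage, Woodroofe and Zinn [7]. One writes the ordered sample as a quantile function evaluated at normalised Poisson arrival times, transfers regular variation to that inverse function, and controls the resulting random series. Kevei and Mason [8] treat the Poisson setting with such a representation, Laplace transforms and Potter's bounds. For sufficiency in the two degenerate regimes they refer to another paper. Pavlenkov's recent treatment of the slowly varying case [9] also uses quantiles and order statistics, with Karamata's theorem. Lenzi [10] uses Tauberian methods for a much stronger converse problem. The limit laws in these works do not by themselves give convergence of the rate.

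### What is new

The contribution is the proof, and specifically the Lemma in Section 2, which I have not seen used for this purpose. We count the stations above a threshold and compare this count with a second sum, which tends to 1 because probabilities add up to 1. All dependence on the interference cancels in the comparison.

This has three benefits.

- We never locate the maximum or find the scale of the interference. There are no order statistics, quantile functions, normalising sequences, transforms or stable laws. Ties need no attention.
- The three regimes have one proof. For regularly varying tails, they correspond to $\int_0^\infty t^{-\alpha}(1+t)^{-2}dt$ being equal to 1, finite and greater than 1, or infinite.
- The same count gives the missing bound for the rate.

No theorem on regular variation is quoted. We use only basic integration theory, weak convergence of product measures and the strong law of large numbers.

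Several ingredients are known, and we reprove them. Identity (1) is the Mecke formula for this model. Counting covering stations appears in Dhillon et al. [11] for thresholds above 1, and with inclusion–exclusion in Błaszczyszyn and Keeler [12] and the works they cite. Those papers use exact power-law path loss. Sampling in proportion to size is standard in Poisson–Dirichlet theory [13]. The estimate in Step 1 is a one-sided Potter bound.

## 2. Proof of Theorem A

### The counting lemma

For measurable $g:[0,\infty)^k\to[0,1]$, define
$$
\Sigma g=\sum_{i_1,\dots,i_k}g\Big(\frac{X_{i_1}}T,\dots,\frac{X_{i_k}}T\Big),\qquad
\hat g(x)=\mathbb E\,g\Big(\frac{X_1}x,\dots,\frac{X_k}x\Big).
$$
The sum runs over ordered $k$-tuples of distinct stations, and $T=S-X_{i_1}-\dots-X_{i_k}$ is the power outside the tuple, including noise.

Given $N=j+k$, there are $(j+k)!/j!$ tuples, and the powers in each tuple are independent of its $T$. Hence
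$$
\mathbb E\,\Sigma g=\sum_{j\ge0}e^{-n}\frac{n^{j+k}}{j!}\,\mathbb E\,\hat g(W+X_1+\dots+X_j)=n^k\,\mathbb E\,\hat g(S).\tag{1}
$$

We compare every $g$ with
$$
h_k(t_1,\dots,t_k)=\prod_{j=1}^k\frac{t_j}{1+t_j+\dots+t_k}.
$$
For $k=1$ we have $h_1=w$, $\hat h_1=H$ and $\Sigma h_1=\sum_iX_i/S=1-W/S$. Only Step 3 needs $k>1$.

**Lemma.** *If $\hat g(x)/\hat h_k(x)\to c<\infty$ as $x\to\infty$, then $\mathbb E\,\Sigma g\to c$ as $n\to\infty$.*

*Proof.* Fix $\varepsilon>0$ with $\bar F(\varepsilon)>0$. The number $J$ of stations with $X_i>\varepsilon$ is Poisson with mean $n\bar F(\varepsilon)$.

Given the network, draw without replacement from the stations and the noise, with probabilities proportional to power, until the noise is drawn. The term of $\Sigma h_k$ indexed by $(i_1,\dots,i_k)$ equals
$$\prod_{j=1}^k \frac{X_{i_j}}{S-X_{i_1}-\dots-X_{i_{j-1}}},$$
which is the probability that the first $k$ draws are $i_1,\dots,i_k$. So $1-\Sigma h_k$ is the probability that the noise is among the first $k$ draws, and
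$$
0\le1-\Sigma h_k\le\frac{kW}{W+\varepsilon(J-k)^+}.
$$
Therefore $\mathbb E\,\Sigma h_k\to1$.

Given $\eta>0$, choose $B$ such that
$$|\hat g(x)-c\,\hat h_k(x)|\le\eta\,\hat h_k(x)+(1+c)\mathbf 1\{x\le B\}\qquad\text{for all }x>0.$$
Put $x=S$ and apply (1). Since $S\ge\varepsilon J$,
$$
|\mathbb E\,\Sigma g-c\,\mathbb E\,\Sigma h_k|\le\eta+(1+c)\,n^k\,\mathbb P(J\le B/\varepsilon).
$$
The last term is a polynomial in $n$ times $e^{-n\bar F(\varepsilon)}$, so it tends to 0. ∎

### Step 1. A single link

Since $w'(t)=(1+t)^{-2}$, Fubini's theorem gives, for $a\ge0$,
$$
\mathbb E[w(X/x);\,X>ax]=\int_0^\infty\bar F\big(x\max(t,a)\big)\frac{dt}{(1+t)^2}.\tag{2}
$$

Let $\bar F\in\mathcal R_{-\alpha}$ with $0\le\alpha<1$. Choose $\gamma\in(\alpha,1)$, and then $x_0$ such that $\bar F(x/2)\le2^\gamma\bar F(x)$ for $x\ge x_0$. The function $f(x)=\bar F(\max(x,x_0))$ satisfies this inequality for all $x>0$, and $f\le\bar F\le f/\bar F(x_0)$. Iterating gives
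$$\bar F(tx)/\bar F(x)\le(2/t)^\gamma/\bar F(x_0)\qquad(0<t\le1).$$
For $t\ge1$ the ratio is at most 1. Dominated convergence in (2) yields
$$
\frac{\mathbb E[w(X/x);\,X>ax]}{\bar F(x)}\longrightarrow\int_0^\infty\max(t,a)^{-\alpha}\frac{dt}{(1+t)^2}.\tag{3}
$$
At $a=0$ the right side is the beta integral $\Gamma(1-\alpha)\Gamma(1+\alpha)$. Thus
$$
\rho(x)\to c_\alpha:=\frac{\sin\pi\alpha}{\pi\alpha},\qquad c_0:=1.
$$

If $\bar F\in\mathcal R_{-1}$, that integral diverges, and Fatou's lemma in (2) gives $\rho\to0$. If $\mathbb EX<\infty$, then $x\bar F(x)\to0$ and $xH(x)\to\mathbb EX>0$, so again $\rho\to0$.

### Step 2. The three regimes

Let $N_y$ be the number of stations with $X_i>y(S-X_i)$, or equivalently $X_i/S>w(y)$. The shares $X_i/S$ sum to less than 1, so $N_y<1+1/y$. Also $N_y=\Sigma g$ for $g=\mathbf 1_{(y,\infty)}$, and $\hat g(x)=\bar F(yx)$. By (1),
$$
p_n(y):=\mathbb P(\mathrm{SINR}>y)\le\mathbb EN_y=n\,\mathbb E\,\bar F(yS),\quad\text{with equality for }y\ge1.\tag{4}
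$$
By the Lemma, $\mathbb EN_y\to\lim_{x\to\infty}\bar F(yx)/H(x)$ whenever this limit exists and is finite.

- **Growth.** The limit is 1. So $p_n(y)\to1$ for all $y\ge1$, and hence for all $y>0$.
- **Saturation.** The limit is $c_\alpha y^{-\alpha}$. So $p_n(y)\to c_\alpha y^{-\alpha}$ for $y\ge1$.
- **Deficit.** Since $H(yx)\le\max(1,1/y)H(x)$, the ratio is at most $\max(1,1/y)\rho(yx)\to0$. So $p_n(y)\to0$ for all $y>0$.

As $p_n(y)\le\mathcal P_y\le p_n(y/2)$, the coverage claims in parts 1 and 3 follow.

### Step 3. Saturation at thresholds below 1

Let $0<\alpha<1$ and $y>0$, and put
$$g_{k,y}(t)=\mathbf 1\{\min_jt_j>w(y)(1+t_1+\dots+t_k)\}.$$
Then $\Sigma g_{k,y}=k!\binom{N_y}k$, and $g_{k,y}\equiv0$ for $k\ge1+1/y$. Inclusion–exclusion gives the finite sum
$$
p_n(y)=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\,\mathbb E\,\Sigma g_{k,y}.
$$

On $(0,\infty)$, define the measures $\mu_x=\mathbb P(X/x\in\cdot\,)/\bar F(x)$ and $\mu(dt)=\alpha t^{-\alpha-1}dt$. By Fubini's theorem, the right side of (3) is $\int_a^\infty w\,d\mu$. So (3), taken over all $a\ge0$, says that the finite measures $w\,d\mu_x$ converge weakly to $w\,d\mu$. Their $k$-fold products therefore converge weakly too.

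Both $h_k$ and $w(y)^kg_{k,y}$ are at most $\prod_jw(t_j)$. So for $\varphi=h_k$ or $g_{k,y}$, the function $\varphi/\prod_jw(t_j)$ is bounded on $(0,\infty)^k$. It is also continuous off finitely many hyperplanes. Integrating it against the product measures gives
$$\hat\varphi(x)/\bar F(x)^k\to\int\varphi\,d\mu^{\otimes k}<\infty.$$
The limit is positive for $\varphi=h_k$, so the Lemma yields
$$
p_n(y)\longrightarrow p(y):=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\,\frac{\int g_{k,y}\,d\mu^{\otimes k}}{\int h_k\,d\mu^{\otimes k}}.
$$

The function $p$ is continuous on $(0,\infty)$ by dominated convergence, since $g_{k,y}\le g_{k,y_0}$ for $y\ge y_0$. As a limit of tails, it is nonincreasing with values in $[0,1]$. By Step 2 it equals $c_\alpha y^{-\alpha}$ for $y\ge1$. Hence $p$ is the tail of a finite, non-degenerate variable $D\ge0$. The SINR converges in distribution to $D$, and $\mathcal P_y\to p(y)>0$.

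### Step 4. The rate

We have $\mathcal C=\int_0^\infty p_n(y)\,dy/(1+y)$. In the growth regime, Fatou's lemma gives $\mathcal C\to\infty$.

In the other two regimes, $\limsup_{x\to\infty}H(2x)/H(x)<1$. In saturation the ratio tends to $2^{-\alpha}$, because $H\sim\bar F/c_\alpha$. In deficit, splitting the expectation at $X=x$ gives
$$H(2x)\le\tfrac23H(x)+\bar F(x)=\big(\tfrac23+o(1)\big)H(x).$$
Since $H$ is positive, continuous and strictly decreasing, it follows that $\theta:=\sup_{x\ge W}H(2x)/H(x)<1$.

Now use (4), the inequalities $\bar F\le2H$ and $S\ge W$, and (1). For all $n$ and all integers $j\ge0$,
$$
p_n(2^j)=n\,\mathbb E\,\bar F(2^jS)\le2\theta^j\,n\,\mathbb EH(S)=2\theta^j\,\mathbb E\,\Sigma h_1\le2\theta^j.
$$
Each interval $[2^j,2^{j+1}]$ has mass at most $\log2$ under $dy/(1+y)$, so dominated convergence applies. In saturation, $\mathcal C\to\mathbb E\log(1+D)\in(0,\infty)$. In deficit, $\mathcal C\to0$.

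### Step 5. The remaining claims in part 3

Let $\mathbb EX<\infty$. By the strong law, $(X_1+\dots+X_j)/j\to\mathbb EX>0$ almost surely. Taking differences gives $X_j/j\to0$, and hence $\max_{i\le j}X_i/j\to0$. Since $N\to\infty$ almost surely, $\mathrm{SINR}\to0$ almost surely.

Finally, $\mathrm{SINR}\le\max_iX_i/W$ always. Equality holds on the event $\{N=1\}$, which has positive probability for every $\lambda>0$. So $\mathcal C>0$, and $\mathcal P_y>0$ exactly when $\mathbb P(X\ge yW)>0$. This completes the proof of Theorem A. ∎

**Remark.** If $W=0$, the rate is infinite, because the network may contain a single station. The limits of the SINR and coverage are unchanged. Indeed, removing the noise changes $w(\mathrm{SINR})=\max_iX_i/S$ by at most $W/S$, which tends to 0 almost surely.

## 3. From path loss and fading to the tail

To apply Theorem A, one needs the tail of $X$, which is the subject of [1, Theorem 1]. There $X=m/L$. The channel power $m\ge0$ has tail $\bar G$, is not almost surely zero, and is independent of the path loss $L=l(r)$. The distance satisfies $\mathbb P(r\le s)=(s/R_\infty)^d$ for $0\le s\le R_\infty$. The multi-slope function $l$ is nondecreasing and equals $A_0r^{\beta_0}$ near 0.

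Put $\delta=d/\beta_0\in(0,\infty]$. We need only two immediate properties of $L$:

- If $\beta_0>0$, then $u^{-\delta}\mathbb P(L<u)$ equals $\kappa:=A_0^{-\delta}R_\infty^{-d}$ for small $u$, and is therefore bounded on $(0,\infty)$.
- If $\beta_0=0$, then $L\ge A_0$ and $q:=\mathbb P(L=A_0)>0$.

**Proposition B.**

(a) *If $\beta_0>0$ and $\mathbb Em^\delta<\infty$, then $\bar F(x)\sim\kappa\,\mathbb E[m^\delta]\,x^{-\delta}$. This covers every $\bar G$ dominated by a tail in $\mathcal R_{-\infty}$.*

(b) *If $\bar G\in\mathcal R_{-\alpha}$ with $0\le\alpha\le\infty$, then $\bar F\in\mathcal R_{-\min(\alpha,\delta)}$.*

(c) *If $\beta_0=0$, then $q\,\bar G(A_0x)\le\bar F(x)\le\bar G(A_0x)$. If also $\bar G\in\mathcal R_{-\infty}$ or $m$ is bounded, then $\bar F(x)/\bar G(A_0x)\to q$ at the common right endpoint.*

(d) *$\mathbb EX<\infty$ if and only if $\mathbb Em<\infty$ and $\beta_0<d$.*

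Parts (a) and (b) are close to the product theorems of Breiman [3] and Embrechts and Goldie [14]. We prove them directly.

*Proof.* (a) If $\beta_0>0$, then
$$
x^\delta\bar F(x)=\mathbb E\big[x^\delta\,\mathbb P(L<m/x\mid m)\big]\longrightarrow\kappa\,\mathbb Em^\delta\in(0,\infty].\tag{5}
$$
This follows from dominated convergence if the moment is finite, and from Fatou's lemma if it is not.

(b) If $\beta_0>0$ and $\mathbb Em^\delta<\infty$, then $\delta\le\alpha$ and (a) applies. Otherwise $\alpha\le\delta$, and $\mathbb P(L<B/x)=o(\bar F(x))$ for every $B$. For $\beta_0>0$ this follows from (5), and for $\beta_0=0$ the probability is eventually zero.

Given $t>1$ and $\eta>0$, choose $B$ such that
$$|\bar G(tz)-t^{-\alpha}\bar G(z)|\le\eta\,\bar G(z)+\mathbf 1\{z<B\}\qquad\text{for all }z>0.$$
Put $z=xL$ and take expectations. Since $\bar F(x)=\mathbb E\,\bar G(xL)$, we obtain $|\bar F(tx)-t^{-\alpha}\bar F(x)|\le(\eta+o(1))\bar F(x)$. Hence $\bar F\in\mathcal R_{-\alpha}$.

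(c) We have $\bar G(xL)\le\bar G(A_0x)$, with equality when $L=A_0$. This gives the bounds. Under either extra hypothesis, $\bar G(xL)/\bar G(A_0x)\to0$ on $\{L>A_0\}$, and bounded convergence gives the limit.

(d) We have $\mathbb EX=\mathbb E[m]\,\mathbb E[1/L]$. The second factor is finite exactly when $\int_0^1s^{d-1-\beta_0}ds<\infty$. ∎

Theorem A and Proposition B together give every entry of the table of regimes in [1]. Multiplying by $\lambda$ gives the results there on coverage density and area spectral efficiency.

**Remark.** For $\beta_0=0$, [1] asserts that the ratio in (c) converges whenever $\bar G$ is negligible compared with a tail in $\mathcal R_{-\infty}$. In that generality only the two-sided bound holds. Take two slopes, $A_0=1$, and $\bar G=2^{-j^2}$ on $[2^j,2^{j+1})$ for $j\ge0$. This tail is $o(2^{-(\log_2x)^2/2})$. For $1\le t<2$, the ratio at $x=t2^j$ tends to $\mathbb P(L<2/t)$, which depends on $t$. The regimes are unaffected, by (d).

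## 4. The deficit hypothesis is sharp

This section is not needed for the proof of Theorem A. It justifies the form of part 3.

**Proposition C.** *If $\mathcal P_1\to0$ as $\lambda\to\infty$, then $\rho(x)\to0$.*

*Proof.* Given $x\ge2W$, take $n=1/(6H(x))$, which tends to infinity with $x$. Since $w$ is subadditive,
$$\mathbb E\,w\big((S-W)/x\big)\le nH(x)=\tfrac16.$$
On $\{S>x\}$ the integrand is at least $w(1/2)=1/3$, so $\mathbb P(S\le x)\ge1/2$. By (4),
$$\mathcal P_1\ge n\,\mathbb E\,\bar F(S)\ge\tfrac12n\bar F(x)=\rho(x)/12.\qquad∎$$

**A counterexample to the literal statement in [1].** Take any path loss with $\beta_0=0$ and $A_0=1$, and let $\mathbb P(m=4^j)=2^{-j}$ for $j\ge1$.

The variable $X$ has an atom at $4^j$ of mass at least $q2^{-j}\ge q\bar F(4^j)$. Hence $\bar F(t4^j)/\bar F(4^j)\ge1+q$ for every $t<1$. Taking $t$ close to 1 shows that $\bar F$ lies in no $\mathcal R_{-\alpha}$ with $\alpha$ finite. So the printed hypothesis of the deficit regime holds.

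However, Proposition B(c) gives $\bar F(x)\le2x^{-1/2}$ for $x>0$ and $\bar F(x)\ge qx^{-1/2}$ for $x\ge1$. By (2), $H(x)\le\pi x^{-1/2}$, so $\rho(x)\ge q/\pi$ for $x\ge1$. By Proposition C, the coverage probability $\mathcal P_1$ does not tend to zero.
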